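# The Radiation Zero in Single Top Quark Production in $e\gamma$ Collisions and Anomalous $Wtb$ Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form tree-level helicity amplitudes for $e^+\gamma\to t\bar b\bar\nu_e$ with the tensor couplings $F_{2L}$ and $F_{2R}$. At large $t\bar b$ mass, the standard model amplitude nearly vanishes when the top quark carries two thirds of the light-front momentum of the pair. The anomalous amplitude does not vanish there, and it grows with energy. We bound the rates in a window around this zero analytically. At $\sqrt s=1.5$ TeV with 500 fb$^{-1}$, the expected 95% C.L. limit with unpolarized beams is $|F_{2R}|<0.0096$. With polarized beams the limits are $|F_{2R}|<0.0058$ and $-0.0044<F_{2L}<0.0055$. The best earlier values for this energy and luminosity are $|F_{2R}|<0.02$ and $|F_{2L}|<0.01$. No measurement of the top spin is needed.

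## I. Introduction

The top quark is the only fermion with a mass near the electroweak scale, so its weak couplings are a natural place to look for physics beyond the standard model (SM). The reaction $e^+\gamma\to t\bar b\bar\nu_e$ suits this purpose well. Every diagram contains the $Wtb$ interaction, and there is no $t\bar t$ background. We use the Lagrangian of Ref. [1], with $V_{tb}=1$ and no right-handed vector coupling:

$$
\mathcal L=\frac{g}{\sqrt2}\Big[W_\mu\bar t\gamma^\mu P_-b-\frac{1}{2m_W}W_{\mu\nu}\bar t\sigma^{\mu\nu}(F_{2L}P_-+F_{2R}P_+)b\Big]+\text{h.c.}\tag{1}
$$

Here $P_\mp=(1\mp\gamma_5)/2$ and $W_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu$. The electromagnetic covariant derivative produces a $\gamma Wtb$ vertex.

The couplings $F_{2L}$ and $F_{2R}$ are often called $g_R$ and $g_L$. They are related to the Warsaw-basis coefficients $C_{tW}$ and $C_{bW}$ by $|F|=0.086\,|C|\,(1\,\text{TeV}/\Lambda)^2$ [2]. Equation (1) contains no $\gamma tt$ or $\gamma bb$ dipole, which corresponds to choosing the hypercharge dipoles so that they cancel.

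This process has been studied several times. Total rates were used in Refs. [3,4], and the projection for 2 TeV quoted in Ref. [5] is $-0.008<F_{2L}<0.035$ and $|F_{2R}|<0.016$. Beam polarization was included in Ref. [6]. Helicity amplitudes and optimal observables for vector and four-fermion couplings were given in Ref. [7].

The strongest projections we know at 1 and 1.5 TeV are those of Şahin and Şahin [1], who separated the top spin states in four bases. Their best entries for 500 fb$^{-1}$, taken across all bases, are:

- at 1 TeV, $-0.01<F_{2L}<0.02$ and $|F_{2R}|<0.02$;
- at 1.5 TeV, $-0.01<F_{2L}<0.01$ and $|F_{2R}|<0.02$.

The LHC limits collected in Ref. [8] correspond to $|F_{2R}|<0.064$ and to an $F_{2L}$ interval of width 0.025; see also Ref. [9]. A recent HL-LHC study expects to improve on the existing $g_L$ limit by a factor of about six [10]. Projections for the LHeC are at the level of $10^{-2}$ to $10^{-1}$ [11].

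Our approach uses three known facts:

- Photon amplitudes with gauge couplings have radiation zeros [12], which are a standard tool for testing the $WW\gamma$ vertex [13].
- Top dipole operators give amplitudes that grow with energy in $bW\to t\gamma$ and related processes [14].
- The growing amplitudes have different helicities from the leading SM ones [15].

We obtain the exact $2\to3$ amplitude in a form that displays all three, and we use it to bound the rates near the zero without the effective-$W$ approximation. We are not aware of an earlier use of the zero in this process.

## II. Amplitudes for Polarized Top Quarks

We set $m_W=1$, write $m=m_t$, and neglect $m_e$ and $m_b$. For any momentum let $P^\pm=P^0\pm P^3$ and $P_\perp=P^1+iP^2$. The positron momentum $p$ is along $+\hat z$ with $p^+=1$. The photon momentum $k$ is along $-\hat z$ with $k^-=\hat s$. The final momenta $(P^+,P_\perp)$ are

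$$
\bar\nu:\ (\xi,\,-q),\qquad t:\ (zx,\ zq+r),\qquad \bar b:\ (\bar zx,\ \bar zq-r),
$$

where $\xi=1-x$ and $\bar z=1-z$. Define

$$
\begin{gathered}
n=z\bar z,\quad Q^2=\frac{|q|^2}{\xi},\quad R=\frac{|r|^2}{n},\quad M^2=R+\frac{m^2}{z},\quad S=M^2+Q^2,\quad \Delta=S-R,\\
\delta=\tfrac23-z,\quad \omega=\frac1{Q^2+1},\quad \alpha=\delta\omega,\quad \beta=\frac1{M^2-1},\quad \Gamma=\beta M^2 .
\end{gathered}\tag{2}
$$

Here $M$ is the $t\bar b$ mass and $Q^2=-(p-p_\nu)^2$. Conservation of $P^-$ gives $S=x\hat s$.

We use light-front spinors in the Weyl basis. With

$$
\chi_P=\frac{(P^+,\,P_\perp)^T}{\sqrt{P^+}},\qquad \eta_P=\frac{(-P_\perp^*,\,P^+)^T}{\sqrt{P^+}},
$$

the top spinors are $u_+=(m\hat e_1/\sqrt{P^+},\chi)$ and $u_-=(\eta,m\hat e_2/\sqrt{P^+})$, where $\hat e_{1,2}$ are the two-component unit vectors. The state $h_t=-$ has its rest-frame spin along the photon direction. It is the "$\gamma$-beam up" state of Ref. [1].

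The lepton current $j^\mu=\eta_p^\dagger\bar\sigma^\mu\eta_\nu$ satisfies $j\cdot\sigma=2\eta_\nu\eta_p^\dagger$, $j\cdot\bar\sigma=2\chi_p\chi_\nu^\dagger$ and $j^+=2\sqrt\xi$. Its contraction with the quark vertex, for $W$ momentum $K$, is

$$
T(K)=\bar u(p_t)\Big\{\not{j}P_--\tfrac12[\not{K},\not{j}]\,(F_{2L}P_-+F_{2R}P_+)\Big\}v(p_b).\tag{3}
$$

We need it for $K_1=p-p_\nu$ and $K_2=p_t+p_b$. Write $T(K_i)=Nt_i$ with $N=2\sqrt\xi/(x\sqrt n)$.

The commutator $[\not{K}_1,\not{j}]$ acts as $-4\eta_\nu(\eta_\nu^\dagger\chi_p)\chi_\nu^\dagger$ on left-handed spinors and as $4\chi_p(\chi_p^\dagger\eta_\nu)\eta_p^\dagger$ on right-handed ones. The difference $K_2-K_1$ has only a minus component, equal to $S/x$. Multiplying out the two-component products gives Table I.

**Table I.** The functions $t_i$, with $a=r+zq$, $a'=r+zq/\xi$, $c=\bar zq/\xi-r$ and $c'=\bar zq-r$.

| $(h_t,h_{\bar b})$ | $t_1$ | $2(t_2-t_1)/S$ |
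|---|---|---|
| $(-,+)$ | $(a-F_{2L}mq)\,c^*$ | $F_{2L}m\bar z$ |
| $(+,+)$ | $-(m+F_{2L}qa'^*)\,c^*$ | $F_{2L}[2nq^*/\xi+(\bar z-z)r^*]$ |
| $(-,-)$ | $F_{2R}\,q^*ac'/\xi$ | $-F_{2R}[2nq+(\bar z-z)r]$ |
| $(+,-)$ | $-F_{2R}\,mq^*c'/\xi$ | $F_{2R}m\bar z$ |

We treat the photon as a background field $\mathcal A^\mu=e\epsilon^\mu e^{-ik\cdot X}$, with transverse $\epsilon$, and work to first order in it. The Lorentz generator

$$
(GV)^\mu=\frac{\mathcal A^\mu(k\cdot V)-k^\mu(\mathcal A\cdot V)}{k\cdot p}
$$

shifts $V_\perp$ by $V^+\mathcal A_\perp$ and leaves $V^+$ and $k$ fixed. It maps each spinor above to the same spinor of the shifted momentum.

Consider a particle with charge $e_Pe$, momentum $P$ and gyromagnetic ratio 2. Its wave function differs from the free one in two ways [16]:

1. It is multiplied by $1\pm e_P\,\mathcal A\cdot P/k\cdot P$, with the upper sign for an incoming particle.
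2. Its spinor or polarization vector is transformed by $1-(e_P/P^+)G$.

Both statements follow from inserting one photon vertex on the line, and they hold for a $W$ of any virtuality. The lepton current is covariantly conserved, so the $W$ field it generates obeys $D^\mu W_\mu=0$. The longitudinal part of the propagator therefore drops out. Expanding the $W$ field in these wave functions turns the five tree diagrams into two terms.

*Photon absorbed at the quark vertex.* The $W$ has momentum $K_1$ and propagator $-\omega$. The three scalar factors add up to $\delta\,\vec{\mathcal A}\cdot\nabla_rS/S$. Lorentz invariance lets us undo the transformation of the $W$, which leaves the shift $r\to r-\delta\mathcal A_\perp$. In $W_{\mu\nu}$ the covariant derivative gives the transformed momentum, and it also acts on the transformed polarization vector. The second effect adds $-(j^+/x)[\not{k},\not{\mathcal A}]$ to $[\not{K}_1,\not{j}]$.

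*Photon absorbed at the lepton vertex.* The $W$ has momentum $K_2$ and propagator $\beta$. The scalar factor is $\xi\,\vec{\mathcal A}\cdot\nabla_qS/S$. Undoing the transformation of the positron leaves the shift $q\to q-\xi\mathcal A_\perp$.

Up to an overall phase, the sum is

$$
\mathcal M=\frac{g^2e}{2}\Big\{\alpha S\,\vec\epsilon\cdot\nabla_r\frac{T(K_1)}S-\xi\beta S\,\vec\epsilon\cdot\nabla_q\frac{T(K_2)}S-\frac{\omega j^+}{2x}\,\bar u[\not{k},\not{\epsilon}](F_{2L}P_-+F_{2R}P_+)v\Big\},\tag{4}
$$

where $S$ is regarded as the function of $q$ and $r$ given in Eq. (2).

For photon helicity $\lambda=+$ we have $\vec\epsilon\cdot\nabla_r=\sqrt2\,\partial_r$, and $[\not{k},\not{\epsilon}]$ acts only on right-handed spinors, as $-2\sqrt2\,\hat s\,\hat e_2\hat e_1^\dagger$. For $\lambda=-$ we have $\sqrt2\,\partial_{r^*}$, and the commutator acts only on left-handed spinors, as $2\sqrt2\,\hat s\,\hat e_1\hat e_2^\dagger$. Using Table I, we obtain $\mathcal M=-g^2eNA_\lambda/\sqrt2$ with

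$$
A_\lambda=S\,\mathcal D_\lambda\frac{t_1}{S}+
\begin{cases}
F_{2L}\,nS(\omega+\beta), & (\lambda,h_t,h_{\bar b})=(-,+,+),\\
-F_{2R}\,nS(\omega+\xi\beta), & (\lambda,h_t,h_{\bar b})=(+,-,-),\\
0, & \text{otherwise},
\end{cases}\tag{5}
$$

where $\mathcal D_+=-\alpha\partial_r+\xi\beta\partial_q$ and $\mathcal D_-=-\alpha\partial_{r^*}+\xi\beta\partial_{q^*}$.

Write $A=A^0+F_{2L}A^L+F_{2R}A^R$. The first two terms have $h_{\bar b}=+$. Listing their $h_t=(-,+)$ components,

$$
\begin{aligned}
A^0_-&=(a,\,-m)\,Y/S,\\
A^0_+&=\frac{c^*}{S}\Big(z\xi\Gamma-\alpha\Delta+\frac{\alpha qr^*}{\bar z}-\beta q^*r,\ \ m\Big[\beta q^*-\frac{\alpha r^*}{n}\Big]\Big),\\
A^L_-&=\big(-mqY/S,\ \ nS(\omega+\beta)+(\alpha-z\beta)qc^*-qa'^*Y/S\big),\\
A^L_+&=-(m,\,a'^*)\,c^*U,
\end{aligned}\tag{6}
$$

with

$$
Y=Y_0+\frac{\alpha q^*r}{z\xi}+\beta qr^*,\qquad Y_0=\alpha\Delta+\bar z\Gamma,\qquad U=\frac{\xi\Gamma+\alpha qr^*/n}{S}.
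$$

The term $A^R$ has $h_{\bar b}=-$, so it does not interfere with the others.

These results pass two checks. First, for $m=0$ the nonzero component of $A^0_-$ is $a^2(\alpha q^*/\xi+\beta r^*)/(zS)$. For a massless $W$ this is proportional to the classical current $\delta r/n+q$, which is the known factorized form [17]. Second, the growing terms in Eq. (5) put $F_{2R}$ in the $\gamma$-beam up state and $F_{2L}$ in the $\gamma$-beam down state. This explains the numerical finding of Ref. [1] that the down state is sensitive to $F_{2L}$ and almost blind to $F_{2R}$.

The phase-space element is $dx\,dQ^2dz/(128\pi^3)$ times an average $\langle\cdots\rangle$ over the relative azimuth of $q$ and $r$. For unpolarized positrons and photon helicity $\lambda$,

$$
d\hat\sigma_\lambda=\sigma_*\frac{\xi}{xSn}\sum_{h}\langle|A_\lambda|^2\rangle\,dx\,dQ^2dz,\qquad \sigma_*=\frac{3g^4e^2}{256\pi^3m_W^2}=379.8\ \text{fb}.\tag{7}
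$$

We take $m_W=80.4$ GeV, $m_t=173$ GeV (so that $m^2=4.63$), $g^2=0.4265$ and $e^2=0.0917$.

## III. Event Rates Near the Radiation Zero

Each amplitude in Eq. (6) contains at most four azimuthal harmonics. Adding their squares gives the SM terms $\Sigma_\lambda=\sum_h\langle|A_\lambda^0|^2\rangle$:

$$
\begin{aligned}
S^2\Sigma_+={}&m^2\Big[\alpha^2R^2+nR\xi Q^2\Big(\frac{\alpha}{z\xi}+\beta\Big)^2+\bar z^2\beta^2Q^4\Big]+\alpha^2z^2\xi Q^2R^2\\
&+nR\big[\alpha(\Delta+Q^2)-z\xi\Gamma\big]^2+\xi Q^2\bar z^2\Big[\frac{\alpha\Delta}{\xi}-z\beta(M^2+R)\Big]^2+\beta^2\bar z^2nRQ^4,\\
S^2\Sigma_-={}&m^2\langle|Y|^2\rangle+\frac{\alpha^2\bar z^2R^2Q^2}{\xi}+nR\big[\alpha(\Delta+Q^2)+\bar z\Gamma\big]^2\\
&+\xi Q^2z^2\big[\alpha\Delta+\bar z\beta(M^2+R)\big]^2+\beta^2z^2\xi^2nRQ^4,
\end{aligned}\tag{8}
$$

where $\langle|Y|^2\rangle=Y_0^2+nR\xi Q^2[\alpha^2/(z\xi)^2+\beta^2]$.

The interference term is $2mnJ_\lambda\,\mathrm{Re}F_{2L}$, with

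$$
\begin{aligned}
J_-&=-\omega Y_0-\frac{Y_0}{S}\Big(\Gamma+\frac{\alpha Q^2}{z}\Big)+\frac{(\alpha-z\beta)\beta\xi Q^2R}{S}+\frac{xQ^2\langle|Y|^2\rangle}{\bar zS^2},\\
J_+&=\frac1n\Big\langle|c|^2\Big[(\alpha-z\beta)\,\mathrm{Re}\,U+\frac{zx}{\xi}|U|^2\Big]\Big\rangle .
\end{aligned}\tag{9}
$$

At large $S$ we have $\Sigma_+\to\alpha^2(m^2+\xi z^2Q^2)$ and $\Sigma_-\to\alpha^2\bar z^2Q^2/\xi$. Both vanish at $z=2/3$. This is the radiation zero of $W^+\gamma\to t\bar b$, and it is filled only at order $1/S$. The anomalous terms behave as $|F|^2n^2S^2\omega^2$ and have no zero there.

We therefore count events in the window

$$
|z-\tfrac23|\le\tfrac19,\qquad Q^2\le3m_W^2,\qquad \tfrac14\le x\le\tfrac9{10},\qquad y=\hat s/s\ge0.6 .\tag{10}
$$

For a hadronically decaying top quark, all four variables follow from the measured $t$ and $\bar b$ momenta. In particular, $z$ is the top quark's share of the pair's $E+p_z$, and $y=S/(xs)$.

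For $\sqrt s\ge1$ TeV the window has $S\ge23$. It then lies entirely inside phase space, and the $\bar b$ has $p_T>m_W$, which justifies neglecting $m_b$. Throughout the window,

$$
\begin{gathered}
0.172\le n\le0.247,\quad 5.95\le m^2/z\le8.34,\quad M^2\ge20,\quad\Gamma\le1.053,\quad\beta S\le1.211,\\
\beta^2R\le0.039,\quad|\alpha|Q^2\le\tfrac1{12},\quad\alpha^2Q^2\le\tfrac1{324},\quad|Y_0|\le1.4 .
\end{gathered}\tag{11}
$$

*Quadratic terms.* We keep only the azimuthal mean of the two growing amplitudes, since all other contributions are nonnegative. Equation (5) gives this mean, up to a sign, as

$$
nS\omega+\frac{\kappa\,n\beta M^4-\alpha(2z-1)Q^2\Delta}{S},
$$

with $\kappa=1$ for $F_{2L}$ and $\kappa=\xi$ for $F_{2R}$. Because $\delta(2z-1)\le1/72$, we have $\alpha(2z-1)Q^2\Delta\le0.12$, whereas $\kappa n\beta M^4\ge0.34$. Hence

$$
\sum_h\langle|A^L_-|^2\rangle\ge n^2S^2\omega^2,\qquad\sum_h\langle|A^R_+|^2\rangle\ge n^2S^2\omega^2.\tag{12}
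$$

*SM terms.* Apply $(u+w)^2\le2u^2+2w^2$ to each squared sum in Eq. (8), including $Y_0^2$.

For $\Sigma_+$, use $m^2=z(\Delta-Q^2)$ and $3\bar zQ^2<m^2$. These give

$$
n(\Delta+Q^2)^2=\bar zm^2\Delta+nQ^2(3\Delta+Q^2)\le m^2\Delta+nQ^4 .
$$

The coefficient of $\alpha^2$ is then at most $(m^2+\xi z^2Q^2)S^2+2\bar zQ^2\Delta S/\xi$.

For $\Sigma_-$, use the three inequalities

$$
(m^2+\xi z^2Q^2)\Delta^2\le m^2(\Delta+Q^2)^2,\qquad m^2+nR\le nS+zm^2,\qquad R\Big(\frac{m^2}{z}+\bar zR\Big)\le\frac{S^2}{2}.
$$

In both cases the term $2\xi Q^2n^2\beta^2(M^2+R)^2$ is at most $1.65\,nQ^2$. The remaining terms with an explicit $\beta^2$ total at most $0.33\,nQ^2$. Therefore

$$
\begin{aligned}
\Sigma_+&\le\alpha^2\Big[m^2+\xi z^2Q^2+\frac{2\bar zQ^2\Delta}{\xi S}\Big]+\frac{2.22\,nz^2\xi^2}{S}+\frac{2nQ^2}{S^2},\\
\Sigma_-&\le\frac{\alpha^2\bar zQ^2}{2\xi}+2\big[\alpha^2(\Delta+Q^2)^2+1.11\,\bar z^2\big]\frac{nS+zm^2}{S^2}+\frac{2nQ^2}{S^2}.
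\end{aligned}\tag{13}
$$

*Interference.* By Eq. (11), the last three terms of $J_-$ are bounded in modulus by $1.7/S$, $0.2/S$ and $1.2/S$. For $J_+$ we have

$$
\frac{|\langle|c|^2\mathrm{Re}\,U\rangle|}{n}=\frac{|\bar zQ^2\Gamma/z+\xi R\Gamma-\alpha Q^2R/z|}{S}\le1.05,
$$

together with $\langle|c|^2\rangle/n\le S+2.4/\xi$ and $|U|^2/\xi\le2(1.11\,\xi+0.018\,S)/S^2$. It follows that

$$
|J_-+\omega Y_0|\le\frac{3.1}{S},\qquad|J_+|\le1.05|\alpha|+0.03+\frac{2.2}{S}.\tag{14}
$$

*Integration.* All these bounds are sums of factorized terms. The elementary integrals over the window are

$$
\begin{aligned}
&\int\!dz\,\delta^2\big(1,\tfrac1z,\tfrac1{\bar z},\tfrac1{z^2}\big)=(0.914,\ 1.395,\ 2.942,\ 2.164)\times10^{-3},\\
&\int\!dz\,\big(n,\,z^2,\,\bar z^2,\,\tfrac\delta z\big)=(0.04847,\ 0.09968,\ 0.02561,\ 0.00209),\\
&\int\!dQ^2\,\omega^2(1,Q^2,Q^4)=(0.75,\ 0.6363,\ 0.9774),\qquad\int\!dQ^2\,\omega=\ln4 .
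\end{aligned}
$$

They give

$$
\begin{aligned}
\int\!dz\,dQ^2\,\frac{\Sigma_+}{n}&\le0.0151+0.0013\,\xi+\frac{0.0155}{\xi S}+\frac{0.664\,\xi^2}{S}+\frac2{S^2},\\
\int\!dz\,dQ^2\,\frac{\Sigma_-}{n}&\le\frac{0.00045}{\xi}+\frac{0.281}{S}+\frac{5.84}{S^2},
\end{aligned}
$$

and $0.1099\le\int dz\,dQ^2\,\omega Y_0\le0.1155$.

The $x$ integrals of $\xi$ and $\xi/x^4$ are 0.2762 and 13.49. Those of $(1,\xi,\xi^2)/x^2$ are $(2.889,\,1.608,\,0.977)$, and those of $(1,\xi,\xi^3)/x^3$ are $(7.383,\,4.494,\,1.909)$. The cross sections in the window therefore satisfy

$$
\begin{aligned}
\hat\sigma_+/\sigma_*&\ge b_++i_+\,\mathrm{Re}F_{2L}+0.0100\,\hat s\,|F_{2R}|^2,\\
\hat\sigma_-/\sigma_*&\ge b_-+i_-\,\mathrm{Re}F_{2L}+0.0100\,\hat s\,|F_{2L}|^2,
\end{aligned}\tag{15}
$$

where $b_\pm$ are the exact SM terms, $i_\pm$ are the exact interference terms, and

$$
\begin{gathered}
b_+\le\frac{0.0256}{\hat s}+\frac{1.39}{\hat s^2}+\frac{27}{\hat s^3},\qquad b_-\le\frac{0.0013}{\hat s}+\frac{1.27}{\hat s^2}+\frac{79}{\hat s^3},\\
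|i_+|\le\frac{0.27}{\hat s}+\frac{29}{\hat s^2},\qquad\Big|i_-+\frac{0.78}{\hat s}\Big|\le\frac{0.02}{\hat s}+\frac{40}{\hat s^2}.
\end{gathered}\tag{16}
$$

These inequalities hold for the full tree-level amplitude and for complex couplings of any size.

## IV. Expected Limits on the Anomalous Couplings

We fold Eq. (15) with the Compton spectrum [18] for $\zeta=4.8$, as in Ref. [1], so that $y\le0.828$. Let $u=1-y$ and $h=2y/(\zeta u)-1$. Take a circularly polarized laser and electrons with opposite helicity and polarization $P$. The majority and minority photon helicities then have the spectra $f=(C\pm C')/(2\int C\,dy)$, where

$$
C=u+\frac1u-1+h^2+P\,\frac yu\,h(1+u),\qquad C'=P\,\frac yu(1+uh^2)+h\Big(u+\frac1u\Big).
$$

For $P=0.8$ the normalization is $\int C\,dy=1.716$. For unpolarized beams one sets $P=0$ and $C'=0$, and the normalization is 1.834. Table II lists the moments we need. They were evaluated by hand with Simpson's rule and rounded so as to weaken the limits.

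**Table II.** Moments $\int_{0.6}^{0.828}f(y)\,y^k\,dy$.

| Photon helicity | $k=1$ | $k=-1$ | $k=-2$ | $k=-3$ |
|---|---|---|---|---|
| unpolarized, each | 0.143 | 0.268 | 0.372 | 0.520 |
| majority | 0.344 | 0.603 | 0.804 | 1.081 |
| minority | 0.031 | 0.069 | 0.103 | 0.153 |

Event numbers are obtained by multiplying the cross sections by $0.85\times\tfrac23\times L\times(1+P_e)$. The acceptance 0.85 is that of Ref. [1], and $2/3$ is the hadronic branching ratio. For polarized running we take $P_e=0.8$. In practice this would be the CP-conjugate process $e^-\gamma\to\bar tb\nu_e$, which has the same rates with all helicities reversed.

The majority helicity is chosen as $\lambda=+$ for $F_{2R}$ and $\lambda=-$ for $F_{2L}$. These are two alternative runs, and each is assigned the luminosity $L$.

Let $B$ be the SM expectation in the window. By Eq. (15), the excess $N_s$ is at least $N_2|F_{2R}|^2$ or $N_2|F_{2L}|^2+N_1\mathrm{Re}F_{2L}$. Since the counts are small, we use the Poisson form of the $\chi^2$ criterion [19] and exclude a coupling when

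$$
\chi^2=2\big[N_s-B\ln(1+N_s/B)\big]\ge3.84 .\tag{17}
$$

This is more conservative than the Gaussian form $N_s^2/B$. It increases with $N_s$ and decreases with $B$, so our bounds on the rates can only weaken the limits.

As an example, at 1.5 TeV we have $s=348.1$ in our units. In the polarized $F_{2R}$ run with 500 fb$^{-1}$, Eqs. (15) and (16) give $B\le10.83$ and $N_2=2.319\times10^5$. Equation (17) requires $N_s=7.79$, so $|F_{2R}|<0.0058$. Table III collects the results.

**Table III.** Expected 95% C.L. limits, for one real coupling at a time. $B_R$ and $B_L$ are upper bounds on the SM counts in the $F_{2R}$ and $F_{2L}$ runs. The range of $N_1$ refers to the $F_{2L}$ run.

| $\sqrt s$ (TeV) | $L$ (ab$^{-1}$) | Beams | $B_R$, $B_L$ | $N_2$ | $-N_1$ | $F_{2R}$ | $F_{2L}$ |
|---|---|---|---|---|---|---|---|
| 1.5 | 0.5 | unpol. | 3.25, 3.25 | $5.36\times10^4$ | 17–112 | $\pm0.0096$ | $-0.0095,\ 0.0107$ |
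| 1 | 0.5 | pol. | 31.7, 17.3 | $1.03\times10^5$ | 266–912 | $\pm0.011$ | $-0.0084,\ 0.015$ |
| 1.5 | 0.5 | pol. | 10.8, 3.69 | $2.32\times10^5$ | 188–335 | $\pm0.0058$ | $-0.0044,\ 0.0055$ |
| 3 | 0.9 | pol. | 4.12, 0.86 | $1.67\times10^6$ | 103–132 | $\pm0.0018$ | $-0.0014,\ 0.0015$ |
| 10 | 10 | pol. | 3.91, 0.66 | $2.06\times10^8$ | 109–127 | $\pm0.00016$ | $\pm0.00013$ |

Using the exact Poisson upper limit at the median count would change these limits by less than 15%.

The first row has the same beams, luminosity and acceptance as Ref. [1], and it halves the limit on $F_{2R}$. Part of this gain comes from the hadronic channel, which we can use because no spin analysis is needed. With a leptonic branching ratio of $2/9$, and a reconstructed top quark as assumed in Ref. [1], the same window gives $|F_{2R}|<0.014$. For $F_{2L}$, unpolarized beams only match the earlier result.

With polarized beams at 1.5 TeV, the limit on $F_{2R}$ improves on Ref. [1] by a factor of about 3.4, and the interval for $F_{2L}$ is halved. Both are also tighter than the 2 TeV projection of Ref. [5] and the direct LHC limits. We obtain no result at 0.5 TeV, where the condition $S\ge23$ fails.

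The limits also extend to simultaneous and complex couplings. In the $F_{2L}$ run a nonzero $F_{2R}$ can only add events, so at 1.5 TeV $|F_{2L}|<0.0055$ holds for any phase and any $F_{2R}$. In the $F_{2R}$ run the bounds give $|N_1|\le166$, and the minority helicity gives a coefficient of at least $2.0\times10^4$ for $|F_{2L}|^2$. Any value of $F_{2L}$ therefore removes fewer than 0.35 events, and $|F_{2R}|<0.0060$ still holds.

The calculation is at tree level and parton level. It omits detector effects and non-top backgrounds, and hard gluon emission will partly fill the zero. The dependence on the background is weak, however. Tripling $B$ in the polarized 1.5 TeV runs gives $|F_{2R}|<0.0074$ and $-0.0055<F_{2L}<0.0066$. A 10% normalization error is also small compared with the statistical fluctuation of about ten events, whereas a limit from the total rate needs percent-level control.

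The last two rows use the muon collider benchmarks of Ref. [8]. The best $C_{tW}$ intervals found there correspond to $F_{2L}$ intervals of width 0.0070 at 3 TeV and 0.0015 at 10 TeV. Ours have widths 0.0029 and 0.00026. This comparison is only indicative, because those limits rely on the neutral dipoles and include lower efficiencies.

Two one-parameter constraints remain stronger than our 1.5 TeV limits. One is the indirect bound $-0.0015<g_L<0.0004$ from $b\to s\gamma$ [20]. The other is an HL-LHC projection of 0.007 for $C_{tW}$ quoted in Ref. [8], which weakens to 0.20 when other operators are included. Our 10 TeV limits would be tighter than both.

In summary, the tree-level amplitude for $e^+\gamma\to t\bar b\bar\nu_e$ with tensor couplings has the closed form (5), and its radiation zero provides a region with only a few SM events. Counting events there tightens the projected $e\gamma$ limits at 1.5 TeV and 500 fb$^{-1}$ from 0.02 to 0.0058 for $F_{2R}$, and from about 0.01 to about 0.005 for $F_{2L}$, with polarized beams.
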